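# Petal projections by one formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adams et al. proved that every knot has a petal projection and that every link has a projection with a single multi-crossing. We give a short, self-contained proof. If $K(\theta)=(x,y,z)$, $\theta\in\mathbb R/\pi\mathbb Z$, is a knot in general position, then for a suitable interpolating polynomial $g$ the curve
$$(u\cot\theta,\ u,\ z),\qquad u=y-g(z),$$
has a petal projection, and the straight-line homotopy from $K$ to this curve is an isotopy. A variant of the formula handles links.

## 1. The theorem and its known proofs

An *$n$-crossing* of a link projection is a point through which $n$ strands pass, each bisecting the crossing. Smooth strands with pairwise distinct tangent lines always bisect it. An *übercrossing projection* is a projection whose only multiple point is one such crossing, so it consists of loops based at that point. It is a *petal projection* if no loop has another loop in its interior.

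**Theorem 1** ([1, Theorem 2.1 and Corollary 2.3]). *Every knot has a petal projection, and in particular an übercrossing projection.*

**Theorem 2** ([1, Corollary 2.2]). *Every link has an übercrossing projection.*

### Previous proofs

Adams et al. [1] label each crossing of a diagram according to whether it is first met as an overpass or an underpass. They move the two kinds to opposite sides of an axis and make the diagram rectilinear. They then straighten its first and last arcs, rotate its segments one after another about the axis, and add a closing segment. Finally they fold the one nesting loop over the crossing.

The simplest proof I know in the literature is that of Even-Zohar, Hass, Linial and Nowik [2, §2]. They separate the two kinds of crossing by a simple closed curve through the base point, and then perform a five-step construction. They also prove that $2c(K)-1$ petals suffice for a nontrivial knot with crossing number $c(K)$. Colton, Glover, Hughes and Sandberg [3, Lemma 2] describe the lifting stage of this construction in terms of stem diagrams and unknotted tangles.

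A different argument, using Gauss codes, produces petal diagrams of virtual knots [4]. It introduces virtual crossings even for a classical knot, so it does not give Theorem 1.

### What is new

The theorems are those of [1]. So is the underlying geometric observation, stated in terms of slopes in [2]: if a curve turns monotonically about an axis, then the side of the axis on which a crossing lies determines which strand is in front.

The new point is that the whole construction can be replaced by one formula, valid on the entire knot. Two choices make this possible.

1. **The axis is the graph of a function.** Lagrange interpolation then finds it and a shear straightens it, so no plane topology is needed for this step.
2. **The slope is $\cot\theta$.** A real-valued slope cannot be strictly monotone all the way around a circle. This is why [1] and [2] must close up the knot with an exceptional arc. The function $\cot\theta$ goes monotonically once around $\mathbb R\cup\{\infty\}$, and one interpolation condition cancels its pole. There is then no exceptional arc and no nesting loop to remove.

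As a by-product, the isotopy is a single straight-line homotopy that preserves the height of every point. I do not reprove the bound of [2], which is not part of the theorems above.

Besides general position and Lagrange interpolation, the proof uses two textbook facts [6]. The regular values of a smooth real function are dense (Sard's theorem). A smooth path of embeddings of a closed manifold in $\mathbb R^3$ extends to an ambient isotopy.

## 2. Proof of Theorem 1

Knots and links are tame, so we take them to be smooth embeddings $L=(x,y,z)$ of a finite union of circles. Call $z$ the *height*, $(x,y)$ the *top view* and $(y,z)$ the *side view*. From now on, a *crossing* is a pair of distinct parameters with the same side view. By general position we assume:

> **(G)** The side view is an immersion with finitely many crossings, and these have pairwise distinct heights.

Any regular diagram satisfies (G) after a slight rotation in its plane.

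**Lemma.** *Let $u=y-g(z)$, where $g$ is smooth. Let $v$ be a smooth function of the parameter such that $v(s)-v(t)$ has the same sign as $x(s)-x(t)$ at every crossing $\{s,t\}$. Then the straight-line homotopy from $(x,y,z)$ to $(v,u,z)$ is an isotopy.*

*Proof.* At time $\lambda\in[0,1]$ the curve is
$$\big((1-\lambda)x+\lambda v,\ \ y-\lambda g(z),\ \ z\big).$$
Its side view is a shear of the original one, so it is an immersion with the same crossings. At a crossing, the two first coordinates differ by a convex combination of two nonzero numbers of the same sign. Hence the curve is embedded. ∎

Now let $K=(x,y,z)$ be a knot parametrized by $\theta\in\mathbb R/\pi\mathbb Z$. By general position we may also assume that $z$ attains its maximum $z_0$ at only one parameter, which we take to be $\theta=0$. Then $z'(0)=0$, so $y'(0)\ne0$, and every crossing is a pair $0<s<t<\pi$.

**Step 1: interpolate.** The base point and the crossings all have different heights. So there is a polynomial $g$ for which $u=y-g(z)$ satisfies $u(0)=0$, and $u(s)=x(s)-x(t)$ at every crossing $s<t$. In particular,
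$$u(0)=0,\qquad u(s)\,\big(x(s)-x(t)\big)>0\quad\text{at every crossing }s<t. \tag{1}$$

Add $\varepsilon(z-z_0)$ to $g(z)$, where $\varepsilon$ is a small regular value of $u/(z-z_0)$ on $(0,\pi)$. This preserves (1) and makes every zero of $u$ in $(0,\pi)$ simple. The zero at $0$ is also simple, since $u'(0)=y'(0)\neq0$.

**Step 2: apply the formula.** Since $u$ vanishes on $\pi\mathbb Z$, the function $r=u/\sin\theta$ extends smoothly to $\mathbb R$. It has only simple zeros, and it satisfies $r(0)\neq0$ and $r(\theta+\pi)=-r(\theta)$. Put
$$P=(u\cot\theta,\ u,\ z)=(r\cos\theta,\ r\sin\theta,\ z). \tag{2}$$
This curve is smooth and $\pi$-periodic. At a crossing $s<t$ we have $u(s)=u(t)$, so
$$u(s)\cot s-u(t)\cot t=u(s)\,(\cot s-\cot t).$$
Since $\cot$ decreases on $(0,\pi)$, this has the sign of $x(s)-x(t)$ by (1). By the Lemma, $P$ is isotopic to $K$.

**Step 3: look from above.** The top view of $P$ is the polar graph of $r$ over a half-turn. It is immersed, because its squared speed is $r^2+r'^2>0$. A point of it other than the origin determines $\theta$ modulo $\pi$, so only the origin can be a multiple point.

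The curve passes through the origin at the finitely many zeros $\theta_1<\dots<\theta_n$ of $r$ in $(0,\pi)$. Its tangent lines there have the distinct directions $\theta_1,\dots,\theta_n$. Put $\theta_{n+1}=\theta_1+\pi$. The loop from $\theta_j$ to $\theta_{j+1}$ lies in a convex sector of angle $\theta_{j+1}-\theta_j$, which the other loops meet only at the origin. So no loop contains another, and the top view is a petal projection. ∎

*Remark.* The number $n$ of petals is odd, since $r(\pi)=-r(0)$. If $n=1$, we have the one-petal diagram of the unknot. To force $n\ge3$, also prescribe in Step 1 the values $u=1,-1,1$ at three successive parameters whose heights are distinct and not yet used.

## 3. Proof of Theorem 2

For a link we use the same Lemma, but give each component its own bounded range of slopes.

Let $L=(x,y,z)$ be defined on copies $S_1,\dots,S_k$ of $\mathbb R/\pi\mathbb Z$, and translate it so that $y>0$. By general position we assume (G), and also that on each $S_i$ the maximum of $y$ is nondegenerate, is attained only at the base point $\theta=0$, and is not at the height of a crossing. Order the parameters lexicographically by $(i,\theta)$, with $0\le\theta<\pi$.

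**Step 1: choose $g$.** Let $H$ be the set of heights of the crossings $s<t$ with $x(s)<x(t)$. For each component, add to $H$ one height that it attains, different from the heights of all crossings and base points.

Take a smooth function $g\ge0$ that exceeds $\max y$ on $H$ and vanishes near the heights of the base points and of the remaining crossings. Put $u=y-g(z)$. Then:

- $u(s)\,(x(s)-x(t))>0$ at every crossing $s<t$;
- on $S_i$, the maximum $M_i$ of $u$ is nondegenerate and is attained only at $\theta=0$;
- $u$ takes both signs on each $S_i$.

Add a small regular value of $u$ to $g$. This preserves these properties and makes all zeros of $u$ simple.

**Step 2: apply the formula.** On $S_i$ put
$$w=(M_i-u)\cot\theta-Ci .$$
This is smooth, because $M_i-u$ vanishes at $\theta=0$. Choose the constant $C$ so large that all values of $w$ on $S_i$ exceed all its values on $S_j$ whenever $i<j$.

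Then $w(s)>w(t)$ at every crossing $s<t$. For different components this follows from the choice of $C$. Within $S_i$ it holds because $u(s)=u(t)<M_i$ and $\cot$ decreases. So $u(s)w(s)-u(t)w(t)$ has the sign of $x(s)-x(t)$. By the Lemma, $L$ is isotopic to $(uw,\,u,\,z)$.

**Step 3: look from above.** First, the plane curve $(w,u)$ is embedded.

- It is injective. The value of $w$ determines $i$. If $u=M_i$ then $\theta=0$, and otherwise $\cot\theta=(w+Ci)/(M_i-u)$.
- It is immersed. We have $w'(0)=-u''(0)/2\neq0$, and at any other critical point of $u$ we have $w'=-(M_i-u)/\sin^2\theta\ne0$.

The top view is the image of this embedded curve under $(w,u)\mapsto(uw,u)$. This map is a diffeomorphism of $\{u\neq0\}$ onto itself, and it sends the line $u=0$ to the origin. So the origin is the only multiple point, and every component passes through it at least twice.

At a zero of $u$, the velocity of the top view is $u'\cdot(w,1)\neq0$. Different zeros have different values of $w$, so the strands at the origin have pairwise distinct tangent lines. The top view is therefore an übercrossing projection. ∎

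## 4. Comparison and an example

The table compares the proof of Theorem 1 with the existence part of [2, §2], leaving out the count of petals.

| In [2] | Here |
|---|---|
| Label the crossings, separate the two kinds by a simple closed curve, and straighten it by an isotopy | One interpolation |
| Make the diagram horizontal in a strip around the axis | Not needed |
| Cut the knot into arcs, and lift them with prescribed slopes at the axis and monotone slopes in between | The function $u\cot\theta$ |
| Replace the two half-segments at the base point by a new segment | Not needed |
| Check that these operations preserve the knot type | One convex combination |
| Identify the ordinary petals and the exceptional petal | A polar graph |

The petal permutation can be read from the original diagram. Travel along the side view from its highest point, and record the heights at which it meets the graph $y=g(z)$, omitting the starting point. By (2), these are the heights of the successive strands through the multi-crossing.

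**Example** (an illustration, not used in the proofs). With $\varphi=2\theta$, take the standard trefoil
$$x=\sin3\varphi,\qquad y=2\sin2\varphi-\sin\varphi,\qquad z=2\cos2\varphi+\cos\varphi .$$
Its highest point has $(y,z)=(0,3)$. The difference $x(s)-x(t)$ is positive at the two crossings $(y,z)=(\pm3\sqrt3/4,\ 3/4)$ and negative at the crossing $(0,-3/2)$.

Although two crossings share a height, the polynomial $g(z)=z(z-3)$ satisfies (1). Numerically, $u$ has five zeros in $(0,\pi)$, at heights approximately
$$-0.3,\quad 0.65,\quad -0.7,\quad 0.5,\quad 2.8 .$$
Their ranks are $(2,4,1,3,5)$. This is a cyclic shift of the trefoil's petal permutation $(1,3,5,2,4)$ in [1, Table 1].

**Further credit.** The Lemma is the familiar fact that a diagram determines its link, combined with a shear. Replacing a coordinate by a polynomial that reproduces the crossing signs is standard for polynomial knots, following Shastri [5]. Here the polynomial is used to place the axis instead.
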